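\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathrm X}
\newcommand{\MCS}{\mathrm{MCS}}
\newcommand{\GenI}{\mathcal I^{\mathrm{gen}}}
\newcommand{\A}{\mathcal A}
\newcommand{\bn}{\mathbf n}\newcommand{\by}{\mathbf y}\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
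\DeclareMathOperator{\covol}{covol}
\title[Multiple correlation sequences on generic systems]{The structure of multiple correlation sequences on generic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Frantzikinakis asked whether every multiple correlation sequence is a uniform limit of integral combinations of generalized nilsequences. Shalom recently proved this for nilsystems. We determine exactly which correlation sequences of a generic measure-preserving transformation have this property: only the Fourier--Stieltjes sequences do. In particular, every non-zero correlation of three or more mean-zero functions is a counterexample. Moreover, a new obstruction appears at every order. A non-zero $\ell$-fold correlation of mean-zero functions cannot be approximated even if the generalized nilsequences, of any step, may be multiplied by arbitrary $(\ell-1)$-fold correlation sequences of commuting transformations. These results follow from a formula, valid up to constants, for the distance to the approximating class. In the opposite direction, we show that on generic systems the answer becomes positive once rotations on the infinite-dimensional torus are admitted.
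\end{abstract}
\maketitle

\section{Introduction}
Furstenberg's proof of Szemer\'edi's theorem \cite{Furstenberg} rests on the sequences $n\mapsto\mu(A\cap T^{-n}A\cap\dots\cap T^{-\ell n}A)$. Their averages are by now well understood \cite{HK}. This paper is about the sequences themselves, up to errors that are small for every $n$.

A \emph{system} $\XX=(X,\mathcal B,\mu,T)$ is a standard probability space with an invertible measure-preserving map. We write $T^nf=f\circ T^n$, $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $[L]=\{1,\dots,L\}$.

\begin{definition}[Multiple correlation sequences]
For $\ell\geq1$, the class $\MCS_\ell(\XX)$ consists of the sequences
\begin{equation}\label{mcs}
a(n)=\int_X\prod_{i=0}^{\ell}T^{in}f_i\,d\mu,\qquad f_0,\dots,f_\ell\in L^\infty(\mu).
\end{equation}
\end{definition}

If $\ell=1$, the theorem of Herglotz says that $a$ is a \emph{Fourier--Stieltjes sequence}: $a(n)=\int_\T e(nt)\,d\sigma(t)$ for a finite complex measure $\sigma$. An analogue for $\ell\geq2$ was proposed by Frantzikinakis \cite{Fran}. Our aim is to decide, for a generic transformation and all choices of the functions, when that analogue holds.

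\subsection{Families of sequences}
An \emph{$s$-step nilsystem} is a translation $x\mapsto gx$ on $G/\Gamma$, with Haar measure, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. A function is \emph{Riemann integrable} if it is bounded and continuous at almost every point. Parts (1) and (2) below follow \cite{Fran,Shalom}.

\begin{definition}[Structured sequences]\label{families}\leavevmode
\begin{itemize}
\item[(1)] A \emph{basic generalized $s$-step nilsequence} is a sequence $n\mapsto F(g^nx)$, where $F$ is Riemann integrable on an ergodic $s$-step nilsystem and $x$ is any point of it. The closed linear span of these sequences in $\ell^\infty(\Z)$ is the space of \emph{generalized $s$-step nilsequences}.
\item[(2)] An \emph{integral combination} of sequences $\phi_w$ is a sequence $n\mapsto\int\phi_w(n)\,d\tau(w)$, where $\tau$ is a finite complex measure and $\phi_w(n)$ is measurable in $w$ and bounded uniformly in $w$ and $n$. The closed linear span of the integral combinations of generalized $s$-step nilsequences is denoted by $\GenI_s$.
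\item[(3)] For $r\geq1$, let $\mathcal C_r$ be the set of all sequences
\[n\mapsto\int g_0\cdot T_1^ng_1\cdots T_r^ng_r\,d\lambda,\]
where $T_1,\dots,T_r$ are commuting invertible measure-preserving maps of an arbitrary probability space and the $g_i$ are bounded.
\item[(4)] Let $\A_r$ be the smallest closed subspace of $\ell^\infty(\Z)$ that is stable under integral combinations and contains every product $\psi\cdot b$, where $\psi$ is a basic generalized nilsequence of any step and $b\in\mathcal C_r$.
\end{itemize}
\end{definition}

The spaces $\A_r$ are shift invariant, because their generating sets are. For every $s$ we have
\begin{equation}\label{inclusions}
\{\text{Fourier--Stieltjes sequences}\}\subseteq\GenI_s\subseteq\A_1\subseteq\A_2\subseteq\cdots.
\end{equation}

\subsection{Frantzikinakis' question}
Bergelson, Host and Kra \cite{BHK} showed that on an ergodic system the sequence \eqref{mcs} differs from a nilsequence by a sequence tending to zero in uniform density. For commuting and nilpotent actions see \cite{FranMCS,Leng,AH}. Such decompositions give no information along sets of density zero. The following question, the single-transformation case of \cite[Problem~1]{Fran}, asks for a description without this defect. We state it as in \cite[Question~1.7]{Shalom}.

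\begin{quest}[Frantzikinakis]\label{question}
Does $\MCS_\ell(\XX)\subseteq\GenI_\ell$ hold for every ergodic system $\XX$ and every $\ell$?
\end{quest}

Bri\"et and Green \cite{BG}, building on \cite{BL}, disproved the version in which the functions $F$ are required to be continuous. They also explained why their method stops there. Their test set is so thin that every bounded function on it is the restriction of a generalized $1$-step nilsequence \cite[Appendix~A]{BG}.

The evidence since then has been positive. Shalom \cite{Shalom} proved that the answer is yes for all ergodic nilsystems. He showed that the error term, which need not tend to zero \cite{ShalomNV}, is a generalized nilsequence whose function $F$ vanishes almost everywhere. The answer is also yes for mixing systems, by the recent solution of Rokhlin's multiple mixing problem \cite{OpenAI} and the fact that convergent sequences lie in $\GenI_1$ \cite[Lemma~1.4]{Shalom}.

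To state our result, write $f_i=m_i+f_i^\circ$ with $m_i=\int f_i\,d\mu$. For $S\subseteq\{0,\dots,\ell\}$ and $1\leq k\leq\ell$ put
\begin{equation}\label{components}
a_S(n)=\prod_{i\notin S}m_i\cdot\int_X\prod_{i\in S}T^{in}f_i^\circ\,d\mu,\qquad a^{[k]}=\sum_{|S|=k+1}a_S.
\end{equation}
Expanding \eqref{mcs} gives
\[a=m_0\cdots m_\ell+a^{[1]}+\dots+a^{[\ell]}.\]
The constant and $a^{[1]},\dots,a^{[r]}$ lie in $\A_r$, since they are sums of elements of $\mathcal C_r$. We prove that on a generic system this trivial approximation, which uses no nilsequences at all, is the best possible up to a constant factor.

Let $\Aut(\mu)$ be the Polish group of invertible measure-preserving maps of a non-atomic standard probability space, with the weak topology. Distances are taken in $\ell^\infty(\Z)$.

\begin{theorem}[Correlation sequences on generic systems]\label{main}
There are a dense $G_\delta$ set $\mathcal G\subseteq\Aut(\mu)$ and constants $C_\ell$ such that the following holds. For all $T\in\mathcal G$, all $\ell>r\geq1$ and all $f_0,\dots,f_\ell\in L^\infty(\mu)$, the sequence \eqref{mcs} satisfies
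\[
\dist(a,\A_r)\ \leq\ \bigl\|a^{[r+1]}+\dots+a^{[\ell]}\bigr\|_\infty\ \leq\ C_\ell\,\dist(a,\A_r).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $T\in\mathcal G$, let $\ell\geq2$ and let $a$ be as in \eqref{mcs}.
\begin{itemize}
\item[(i)] The sequence $a$ lies in $\GenI_s$ for some $s$ if and only if it is a Fourier--Stieltjes sequence.
\item[(ii)] If all the $f_i$ have mean zero, then either $a\equiv0$ or $a\notin\A_{\ell-1}$.
\item[(iii)] If $\mu(A)\notin\{0,\frac12,1\}$, then $n\mapsto\mu(A\cap T^{-n}A\cap\dots\cap T^{-\ell n}A)$ is not in $\A_{\ell-1}$.
\end{itemize}
\end{corollary}
\begin{proof}
If $a\in\GenI_s\subseteq\A_1$, then $a=m_0\cdots m_\ell+a^{[1]}$, and Herglotz's theorem applies to each summand. Together with \eqref{inclusions} this gives (i). In (ii) we have $a=a^{[\ell]}$. In (iii), with $p=\mu(A)$, we have $a^{[\ell]}(0)=p(1-p)\bigl((1-p)^\ell-(-p)^\ell\bigr)\neq0$.
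\end{proof}

A generic transformation is weakly mixing \cite{Halmos}, hence ergodic. So Question~\ref{question} has a negative answer for every $\ell\geq2$, whatever step is allowed. Parts (ii) and (iii) also rule out an inductive repair. Adding all correlation sequences of lower order, from all systems, to the list of building blocks does not produce those of order $\ell$.

Our second result locates the reason for the failure. A generic transformation has singular spectrum \cite{KS}. For such systems, Shalom's notion of smallness remains correct provided that one leaves finite dimension.

\begin{theorem}[An infinite-dimensional structure theorem]\label{positive}
Let $\XX$ be weakly mixing with singular maximal spectral type, and let $a$ be as in \eqref{mcs}. Then $a-m_0\cdots m_\ell$ is a uniform limit of integral combinations of sequences $n\mapsto F(\boldsymbol\beta+n\boldsymbol\alpha)$, where $\boldsymbol\alpha,\boldsymbol\beta\in\T^\N$, the rotation by $\boldsymbol\alpha$ is ergodic, and $F$ is bounded and vanishes outside a closed Haar-null subset of $\T^\N$. In particular, $F$ is Riemann integrable.
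\end{theorem}

Theorem~\ref{positive} is a short deduction from a joining theorem of Host \cite{Host}. We do not prove an analogue of it for general ergodic systems.

\subsection{Outline of the proof}
As in \cite{BG}, we construct functionals on $\ell^\infty(\Z)$ which tend to zero on each building block, and we pass to integral combinations by dominated convergence. The functionals come from probability measures $\nu_M$ that must meet two opposing demands. To control Riemann integrable functions, they may not concentrate near a null set of \emph{any} ergodic nilsystem. To be useful for a dense set of transformations, they must live on almost periods of some small perturbation of \emph{any} given $T$.

Both demands are met by weighting an integer $n$ with a Gaussian function of $n\theta\in\R^M/\Lambda$, where $M\to\infty$ and neither the lattice $\Lambda$ nor its dual has short vectors. A fixed nilsystem sees only a subgroup of the dual lattice of bounded rank. Since that subgroup is separated, we get a density bound independent of $M$ (Proposition~\ref{measures}). After twisting by a polynomial phase of degree $k$ and high rank, the functionals tend to zero on all of $\A_{k-1}$ (Proposition~\ref{annihilate}).

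On the other side, the torus $\R^M/\Lambda$ contains an embedded ball so large that a Gaussian vector barely moves it. Covering the torus with random translates of this ball gives a Rokhlin-type lemma, which turns random fields indexed by a subgroup of $\Z\times\R^M$ into stationary processes (Lemma~\ref{transfer}). We apply it to a field that follows $T$ in the first coordinate and carries a random polynomial in the second. The Baire category theorem finishes the proof.

The random covering is Matheron's dead leaves model \cite{Matheron}, known in computer science as correlated sampling \cite{Holenstein}. Its use to produce noise-stable partitions of high-dimensional tori is due to Raz \cite{Raz} and to Kindler, O'Donnell, Rao and Wigderson \cite{KORW}.

\section{Preliminaries}
\subsection{Nilsystems and their eigenvalues}
Call a nilmanifold $G/\Gamma$ \emph{standard} if $G$ is connected and simply connected. For commuting $g_1,\dots,g_d\in G$ and $\bn\in\Z^d$ write $\bg^{\bn}=g_1^{n_1}\cdots g_d^{n_d}$. We use three known facts.
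\begin{itemize}
\item[(N1)] An ergodic nilsystem is uniquely ergodic. It is topologically isomorphic to a closed invariant subset of a translation on a standard nilmanifold. See \cite[\S1.11 and \S2]{Leibman1} or \cite[Chapters~10 and~11]{HK}.
\item[(N2)] There are countably many standard nilmanifolds up to isomorphism. Indeed, by Mal'cev's theorem the pair $(G,\Gamma)$ is determined by the finitely presented group $\Gamma$ \cite[Chapter~II]{Rag}.
\item[(N3)] For every $x\in G/\Gamma$, the measures $\E_{\bn\in[L]^d}\delta_{\bg^{\bn}x}$ converge as $L\to\infty$. The limit is a convex combination of the Haar measures of finitely many closed orbits of a connected closed subgroup of $G$ \cite{Leibman2}.
\end{itemize}
A \emph{$d$-parameter nilsequence of dimension at most $D$} is a function $\Psi(\bn)=F(\bg^{\bn}x)$ on $\Z^d$, where $G/\Gamma$ is standard, $\dim G\leq D$, the $g_i$ commute and $F$ is continuous. The \emph{rank} of an abelian group is the largest size of a $\Z$-independent subset.

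\begin{lemma}[Eigenvalue groups have bounded rank]\label{rank}
Let $m$ be an ergodic invariant measure for a $\Z^d$-action by translations on a standard nilmanifold $G/\Gamma$. The eigenvalues of the action on $L^2(m)$ form a subgroup of $\T^d$ of rank at most $\dim G$.
\end{lemma}
\begin{proof}
Take $p$ independent eigenvalues. Their unimodular eigenfunctions define a measurable factor map onto a uniquely ergodic $\Z^d$-action by rotations of $\T^p$. The graph of this map carries an ergodic measure for an action by translations on the nilmanifold $G/\Gamma\times\T^p$. By (N3), applied to a generic point, this measure is a combination with positive weights of the Haar measures of finitely many closed orbits.

The union of these orbits projects onto $\T^p$, so one of them, say $O$, has dimension at least $p$. The projection $O\to G/\Gamma$ is equivariant and therefore has constant rank. It is injective on a conull subset of $O$. By the constant rank theorem and Fubini's theorem it is an immersion. Hence $p\leq\dim O\leq\dim G$.
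\end{proof}

\subsection{A lattice with no short vectors on either side}
We write $|\cdot|$ for the Euclidean norm, and also for the product of counting measure and Lebesgue measure on $\Z\times\R^M$. The dual of a lattice $\Lambda$ is $\Lambda^*$.

\begin{lemma}\label{lattice}
Let $0<\varepsilon<1$ and $M\geq2$, and put
\[B=[M]\times\{y\in\R^M:|y|\leq M/(16\varepsilon)\}.\]
There are a lattice $\Lambda\leq\R^M$ and an element $\theta\in\R^M/\Lambda$ generating a dense subgroup, such that:
\begin{itemize}
\item[(i)] every non-zero $\xi\in\Lambda^*$ has $|\xi|\geq\varepsilon/64$;
\item[(ii)] the homomorphism $\Pi:\Z\times\R^M\to\R^M/\Lambda$, $\Pi(t,y)=t\theta+y$, is injective on $B$.
\end{itemize}
Moreover, for every $v=(t,y)\in\Z\times\R^M$,
\begin{equation}\label{folner}
\frac{|B\setminus(B-v)|}{|B|}\leq\frac{|t|}{M}+\frac{16\varepsilon|y|}{\sqrt M}.
\end{equation}
\end{lemma}
\begin{proof}
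Let $c_M=\pi^{M/2}/\Gamma(M/2+1)$ be the volume of the unit ball. We have $c_M\leq(2\pi e/M)^{M/2}$ and $c_{M-1}/c_M\leq\sqrt M$. The ball of radius $\sqrt M/8$ therefore has volume at most $(2\pi e/64)^{M/2}<\frac12$.

By Siegel's mean value theorem \cite{Siegel}, this volume is the expected number of non-zero points of a random unimodular lattice in the ball. The dual of a random lattice has the same distribution. So there is a lattice $\Lambda_0$ such that all non-zero vectors of $\Lambda_0$ and of $\Lambda_0^*$ are longer than $\sqrt M/8$. Let $\Lambda=8\sqrt M\varepsilon^{-1}\Lambda_0$. Then (i) holds, and the non-zero vectors of $\Lambda$ are longer than $M/\varepsilon$.

The ball of radius $M/(2\varepsilon)$ thus embeds in $\R^M/\Lambda$. Hence the image of the ball of radius $M/(8\varepsilon)$ has normalized Haar measure at most $4^{-M}$. If $\theta$ is uniformly distributed, so is $t\theta$ for each $t\neq0$. Since $M4^{-M}<1$, with positive probability none of $\theta,2\theta,\dots,M\theta$ lies in that image. Almost every $\theta$ generates a dense subgroup, so we may choose $\theta$ with both properties. If two points $(t,y),(t',y')$ of $B$ have the same image, then $|y-y'|\leq M/(8\varepsilon)$ forces $t=t'$, and then $y=y'$. This proves (ii).

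Finally, slice a ball of radius $R$ into segments parallel to $y$. Translation by $y$ removes from it a volume of at most $|y|c_{M-1}R^{M-1}$, which is a proportion of at most $|y|\sqrt M/R$. This gives \eqref{folner}.
\end{proof}

We fix one pair $(\Lambda,\theta)$ for each $\varepsilon$ and $M$. Until Section~\ref{sec:baire} the number $\varepsilon$ is fixed and is omitted from the notation.

\subsection{Gaussians with a polynomial phase}
Let $P$ be a real polynomial in $d$ variables. For $\by=(y_1,\dots,y_d)\in(\R^M)^d$ put
\[P^\oplus(\by)=\sum_{j=1}^MP(y_{1,j},\dots,y_{d,j}).\]
Define a smooth function on $(\R^M/\Lambda)^d$ by summing over a coset $\mathbf z$ of $\Lambda^d$:
\[\rho_P(\mathbf z)=\covol(\Lambda)^d\sum_{\by\in\mathbf z}e^{-\pi|\by|^2}e(P^\oplus(\by)).\]
For $D\geq1$ let
\[\|\rho_P\|_{(D)}=\sup_\Xi\sum_{\xi\in\Xi}|\widehat{\rho_P}(\xi)|,\]
where $\Xi$ ranges over the subgroups of $(\Lambda^*)^d$ of rank at most $D$.

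\begin{lemma}\label{fourier}
There is a constant $K=K(D,\varepsilon)$ with $\|\rho_0\|_{(D)}\leq K$ for all $M$ and $d$. If $P$ is fixed and $\deg P\geq2$, then $\|\rho_P\|_{(D)}\to0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
A subgroup $\Xi$ as above is an $\varepsilon/64$-separated subset of a real subspace of dimension at most $D$. It therefore has at most $(1+128R/\varepsilon)^D$ elements of norm at most $R$. Consequently, for each $\eta>0$,
\begin{equation}\label{packing}
\sum_{\xi\in\Xi}(1+\eta|\xi|^2)^{-D}\leq K'(D,\varepsilon,\eta)<\infty,
\end{equation}
with a bound independent of $M$, $d$ and $\Xi$.

Let $\gamma(u)=e^{-\pi|u|^2}e(P(u))$, a Schwartz function on $\R^d$. Unfolding gives
\[\widehat{\rho_P}(\xi)=\prod_{j=1}^M\widehat\gamma(\xi_{1,j},\dots,\xi_{d,j}).\]
For $P=0$ this equals $e^{-\pi|\xi|^2}\leq(1+\pi|\xi|^2/D)^{-D}$, and \eqref{packing} gives the first claim.

If $\deg P\geq2$, then $e(P(u)-w\cdot u)$ is non-constant for every $w\in\R^d$, so $|\widehat\gamma(w)|<1$. As $\widehat\gamma$ is continuous and vanishes at infinity, there is $\kappa$ with $\sup|\widehat\gamma|<\kappa<1$. For some $\eta\in(0,1]$ we then have
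\[|\widehat\gamma(w)|\leq\kappa(1+\eta|w|^2)^{-D}\qquad\text{for all }w\in\R^d.\]
Indeed, outside a fixed ball this holds for all $\eta\leq1$ by rapid decay, and inside the ball it holds once $\eta$ is small. Multiplying over $j$ yields $|\widehat{\rho_P}(\xi)|\leq\kappa^M(1+\eta|\xi|^2)^{-D}$. Now apply \eqref{packing}.
\end{proof}

\section{Functionals that vanish asymptotically on \texorpdfstring{$\A_r$}{Ar}}
\subsection{Gaussian weights on the integers}
Let $V\leq\R^M$ be the countable group of all $y$ with $y+\Lambda\in\Z\theta$. Let $N:V\to\Z$ be the homomorphism defined by $y+\Lambda=N(y)\theta$, and write $N\by=(N(y_1),\dots,N(y_d))$. For $L\geq1$, let $\nu_{M,L}$ be the probability measure on $V$ with
\[\nu_{M,L}(\{y\})\quad\text{proportional to}\quad e^{-\pi|y|^2}\mathbf 1_{[L]}(N(y)).\]
Since $(n\theta)$ is equidistributed, for fixed $M$ and $L\to\infty$ we have
\begin{equation}\label{moment}
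\int|y|\,d\nu_{M,L}\longrightarrow\int_{\R^M}|y|e^{-\pi|y|^2}\,dy\leq\sqrt{M/2\pi}.
\end{equation}
For the same reason the normalizing constant is $(1+o(1))\covol(\Lambda)/L$. Hence, for every $\Psi:\Z^d\to\C$,
\begin{equation}\label{unfold}
\int\Psi(N\by)\,e(P^\oplus(\by))\,d\nu_{M,L}^{\otimes d}=(1+o(1))\,\E_{\bn\in[L]^d}\Psi(\bn)\rho_P(\bn\theta),
\end{equation}
where $\bn\theta=(n_1\theta,\dots,n_d\theta)$ and the $o(1)$ does not depend on $\Psi$.

The length $L$ has to be chosen before the nilsystem, so we need an estimate that is uniform in the translations.

\begin{lemma}\label{uniform}
Fix $M$, $d$ and $P$. Let $G/\Gamma$ be standard with $\dim G\leq D$, let $U\subseteq G$ be compact, let $F\in C(G/\Gamma)$ and let $\eta>0$. For all sufficiently large $L$, the inequality
\begin{equation}\label{uniformeq}
\Bigl|\int\Psi(N\by)\,e(P^\oplus(\by))\,d\nu_{M,L}^{\otimes d}\Bigr|\leq\|\rho_P\|_{(D)}\,\E_{\bn\in[L]^d}|\Psi(\bn)|+\eta
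\end{equation}
holds for every $\Psi(\bn)=F(\bg^{\bn}x)$ with commuting $g_1,\dots,g_d\in U$ and $x\in G/\Gamma$.
\end{lemma}
\begin{proof}
Suppose that it fails for some $L_j\to\infty$, $\bg_j$ and $x_j$. Passing to a subsequence, $\bg_j$ converges to a commuting tuple $\bg$, and the measures $\E_{\bn\in[L_j]^d}\delta_{(\bn\theta,\bg_j^{\bn}x_j)}$ converge to a measure $\lambda$ on $(\R^M/\Lambda)^d\times G/\Gamma$. The translations converge uniformly, so $\lambda$ is invariant under the action $(\mathbf z,x)\mapsto(\mathbf z+\bn\theta,\bg^{\bn}x)$. In view of \eqref{unfold}, we reach a contradiction once we prove
\begin{equation}\label{joining}
\Bigl|\int\rho_P(\mathbf z)F(x)\,d\lambda\Bigr|\leq\|\rho_P\|_{(D)}\int|F(x)|\,d\lambda.
\end{equation}
By ergodic decomposition, it suffices to prove \eqref{joining} for ergodic $\lambda$.

For $\xi\in(\Lambda^*)^d$, the conditional expectation $\E_\lambda(e(\xi\cdot\mathbf z)\mid x)$ is bounded by $1$. It is either zero or an eigenfunction of the second factor with eigenvalue $(\xi_1\cdot\theta,\dots,\xi_d\cdot\theta)$. The map sending $\xi$ to this element of $\T^d$ is an injective homomorphism, because $\Z\theta$ is dense. By Lemma~\ref{rank}, the conditional expectation therefore vanishes for all $\xi$ outside a subgroup of rank at most $D$. Expanding $\rho_P$ in its absolutely convergent Fourier series gives $|\E_\lambda(\rho_P\mid x)|\leq\|\rho_P\|_{(D)}$, and \eqref{joining} follows.
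\end{proof}

\begin{proposition}\label{measures}
There are integers $L(M)\geq M$ such that the measures $\nu_M=\nu_{M,L(M)}$ satisfy $\int|y|\,d\nu_M\leq\sqrt M$ and have the following properties. Let $\Psi$ be any $d$-parameter nilsequence of dimension at most $D$.
\begin{itemize}
\item[(i)] If $\Psi\geq0$, then
\[\limsup_{M\to\infty}\int\Psi(N\by)\,d\nu_M^{\otimes d}\leq K(D,\varepsilon)\limsup_{L\to\infty}\E_{\bn\in[L]^d}\Psi(\bn).\]
\item[(ii)] If $P$ has rational coefficients and $\deg P\geq2$, then
\[\lim_{M\to\infty}\int\Psi(N\by)\,e(P^\oplus(\by))\,d\nu_M^{\otimes d}=0.\]
\end{itemize}
\end{proposition}
\begin{proof}
For each standard nilmanifold fix an increasing exhaustion of $G$ by compact sets $U$, and a countable dense set of functions $F\in C(G/\Gamma)$. By (N2), the tuples $(d,P,D,G/\Gamma,U,F)$ with $P$ rational and $D\geq\dim G$ can be enumerated. Using \eqref{moment} and Lemma~\ref{uniform}, choose $L(M)\geq M$ so that the moment bound holds, and so that \eqref{uniformeq} holds with $\eta=1/M$ for the first $M$ tuples.

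If the function $F$ defining $\Psi$ is in the dense set, then \eqref{uniformeq} applies to $\Psi$ for all large $M$. Lemma~\ref{fourier} then gives (ii), and it gives (i) with absolute values on both sides, without assuming $\Psi\geq0$. Both statements pass to uniform limits in $F$.
\end{proof}

\subsection{The functionals}
For $k\geq2$ let $Q_k(y)=y_1^k+\dots+y_M^k$, where $y_1,\dots,y_M$ are the coordinates of $y\in\R^M$. Define
\[
\omega_{k,M}(\phi)=\int_V\phi(N(y))\,e(-Q_k(y))\,d\nu_M^{*k}(y),\qquad\phi\in\ell^\infty(\Z),
\]
where $\nu_M^{*k}$ is the $k$-fold convolution. Then $|\omega_{k,M}(\phi)|\leq\|\phi\|_\infty$, and $\omega_{k,M}(\phi)$ depends only on the values of $\phi$ on $[kL(M)]$.

\begin{proposition}\label{annihilate}
For every $\phi\in\A_{k-1}$ we have $\omega_{k,M}(\phi)\to0$ as $M\to\infty$.
\end{proposition}
\begin{proof}
The sequences with this property form a closed subspace, which is stable under integral combinations by dominated convergence. So we may take $\phi=\psi b$, where $b\in\mathcal C_{k-1}$ and $\psi(n)=F(g^nx)$ with $F$ real and Riemann integrable on an ergodic nilsystem $(\Omega,m)$. We normalize the functions defining $b$ to be bounded by $1$. By (N1), we regard $\Omega$ as a closed invariant subset of a standard nilmanifold $G/\Gamma$, of dimension at most $D$ say.

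\emph{Step 1: reduction to continuous $F$.} The lower and upper semicontinuous envelopes of $F$ agree $m$-almost everywhere. So for each $\eta>0$ there are continuous functions $F_1,F_2$ with
\[F_1\leq F\leq F_1+F_2\ \text{ everywhere on }\Omega,\qquad\int F_2\,dm<\eta.\]
Extend them continuously to $G/\Gamma$, and put $\psi_1(n)=F_1(g^nx)$. The function $\bn\mapsto F_2(g^{n_1+\dots+n_k}x)$ is a non-negative $k$-parameter nilsequence of dimension at most $D$. Its averages over $[L]^k$ tend to $\int F_2\,dm$ by unique ergodicity. Proposition~\ref{measures}(i) gives
\[\limsup_{M\to\infty}|\omega_{k,M}((\psi-\psi_1)b)|\leq K(D,\varepsilon)\,\eta.\]
Since $\eta$ is arbitrary, we may assume that $F$ is continuous on $G/\Gamma$.

\emph{Step 2: removing $b$.} Write $b(n)=\int\prod_{i=1}^kT_i^ng_i\,d\lambda$, where $T_k$ is the identity. Composing the integrand with $T_1^{-n_1}\cdots T_k^{-n_k}$ gives
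\[
b(n_1+\dots+n_k)=\int\prod_{i=1}^kg_i\circ\prod_{j\neq i}(T_iT_j^{-1})^{n_j}\,d\lambda.
\]
The $i$-th factor does not depend on $n_i$. Thus $\omega_{k,M}(\psi b)$ is an average over $\lambda$ of expressions $\int\Phi\chi_1\cdots\chi_k\,d\nu_M^{\otimes k}$, where $|\chi_i|\leq1$, the function $\chi_i$ does not depend on the $i$-th variable, and
\[\Phi(y_1,\dots,y_k)=\psi\bigl(N(y_1+\dots+y_k)\bigr)\,e\bigl(-Q_k(y_1+\dots+y_k)\bigr),\qquad y_i\in V.\]
Applying the Cauchy--Schwarz inequality once in each variable (see \cite[Appendix~B]{GT}), we obtain
\begin{equation}\label{box}
|\omega_{k,M}(\psi b)|^{2^k}\leq\int\prod_{\sigma\in\{0,1\}^k}\mathsf C^{|\sigma|}\Phi(y_1^{\sigma_1},\dots,y_k^{\sigma_k})\,d\nu_M^{\otimes2k}(\by).
\end{equation}
Here $\mathsf C$ is complex conjugation and $\by=(y_i^0,y_i^1)_{i\leq k}$, the superscripts being labels.

\emph{Step 3: the remaining average.} The integrand in \eqref{box} equals $\Psi(N\by)e(P^\oplus(\by))$, where
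\[
\Psi(\bn)=\prod_{\sigma\in\{0,1\}^k}\mathsf C^{|\sigma|}\psi(n_1^{\sigma_1}+\dots+n_k^{\sigma_k}),\qquad P(u)=-k!\prod_{i=1}^k(u_i^0-u_i^1).
\]
The function $\Psi$ is a $2k$-parameter nilsequence on $(G/\Gamma)^{2^k}$. Its translations commute because each of their coordinates is $g$ or the identity. Since $\deg P=k\geq2$, Proposition~\ref{measures}(ii) shows that the right side of \eqref{box} tends to zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The functionals $\omega_{k,M}$ do not depend on any transformation. We now show that every $T$ has small perturbations on which they detect the component $a^{[k]}$.

\subsection{From random fields to stationary processes}
Note that $\Pi^{-1}(\Z\theta)=\Z\times V$, and that $\Pi(t,y)=(t+N(y))\theta$ on this group.

\begin{lemma}[A Rokhlin-type lemma]\label{transfer}
Let $(Y_v)_{v\in\Z\times V}$ be a stationary random field with values in a finite set. There is a stationary process $(Z_n)_{n\in\Z}$ with the following property. For all $p\geq0$, all $v_i=(t_i,y_i)\in\Z\times V$ with $1\leq i\leq p$, and every function $\Phi$ with $|\Phi|\leq1$,
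\[
\bigl|\E\,\Phi(Z_0,Z_{n_1},\dots,Z_{n_p})-\E\,\Phi(Y_0,Y_{v_1},\dots,Y_{v_p})\bigr|\leq4\sum_{i=1}^p\Bigl(\frac{|t_i|}M+\frac{16\varepsilon|y_i|}{\sqrt M}\Bigr),
\]
where $n_i=t_i+N(y_i)$. In particular, $Z_0$ and $Y_0$ have the same distribution.
\end{lemma}
\begin{proof}
Let $z_1,z_2,\dots$ be uniform points of $\R^M/\Lambda$ and let $Y^1,Y^2,\dots$ be copies of $Y$, all independent. Choose measurable lifts $\tilde z_j\in\Z\times\R^M$ with $\Pi(\tilde z_j)=z_j$. For $n\in\Z$ let $j(n)$ be the least $j$ with $z_j+n\theta\in\Pi(B)$; it exists almost surely. Let $s(n)$ be the unique point of $B$ with $\Pi(s(n))=z_{j(n)}+n\theta$. Then $s(n)-\tilde z_{j(n)}\in\Z\times V$, and we define
\[Z_n=Y^{j(n)}_{s(n)-\tilde z_{j(n)}}.\]

Since $Y$ is stationary, the conditional law of $Z$ given $(z_j)$ depends only on the labels $j(n)$ and on the differences $s(n)-s(n')$ with $j(n)=j(n')$. Replacing every $z_j$ by $z_j+\theta$ preserves the law of $(z_j)$ and shifts the sequence $(j(n),s(n))_n$ by one. Hence $Z$ is stationary.

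Put $v_0=0$, $n_0=0$ and
\[B^-=\bigcap_{i=0}^p(B-v_i),\qquad B^+=\bigcup_{i=0}^p(B-v_i).\]
Let $j=\min_ij(n_i)$. This is the first index with $z_j\in\Pi(B^+)$, so $z_j$ is uniformly distributed on $\Pi(B^+)$. Suppose that $z_j=\Pi(s)$ with $s\in B^-$. Then $j(n_i)=j$ and $s(n_i)=s+v_i$ for all $i$. Conditionally on this event, $(Z_{n_i})_i$ therefore has the law of $(Y_{v_i})_i$.

As $\Pi$ is injective on $B^-\subseteq B$, the event has probability at least $|B^-|/|B^+|$. Let $\Sigma$ denote the sum in the statement. By \eqref{folner}, $|B^-|\geq(1-\Sigma)|B|$ and $|B^+|\leq(1+\Sigma)|B|$. So the event fails with probability at most $2\Sigma$, and the lemma follows.
\end{proof}

\subsection{Detecting subsets of a given size}
Fix $2\leq k\leq\ell$. Let $q=\ell!$ and
\[h(u)=2q+2\sum_{c=1}^q\cos(2\pi cu).\]
Then $0\leq h\leq4q$, and $\widehat h(c)=1$ for $0<|c|\leq q$. For $S\subseteq\{0,\dots,\ell\}$ define the trigonometric polynomial
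\[
W_S(w)=\int_{\T^k}\prod_{i\in S}h(u_0+u_1i+\dots+u_{k-1}i^{k-1}+wi^k)\,du,\qquad w\in\T.
\]

\begin{lemma}\label{coefficients}
We have $\widehat{W_S}(q)=0$ if $|S|\leq k$, and $\widehat{W_S}(q)=1$ if $|S|=k+1$.
\end{lemma}
\begin{proof}
The coefficient $\widehat{W_S}(q)$ is the sum of $\prod_{i\in S}\widehat h(c_i)$ over the integer solutions of
\[\sum_{i\in S}c_ii^j=0\quad(0\leq j<k),\qquad\sum_{i\in S}c_ii^k=q.\]
If $|S|\leq k$, the first $k$ equations force $c=0$ by Vandermonde's determinant, so there is no solution. If $|S|=k+1$, Lagrange interpolation shows that the only real solution is
\[c_i=q\Big/\prod_{i'\in S\setminus\{i\}}(i-i').\]
The denominator divides $i!(\ell-i)!$, which divides $q$. So each $c_i$ is an integer with $0<|c_i|\leq q$.
\end{proof}

For a tuple $\mathbf f=(f_0,\dots,f_\ell)$, write $a_{T,\mathbf f}$ for the sequence \eqref{mcs}. With $a_S$ as in \eqref{components}, define
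\begin{equation}\label{theta}
\Theta_\delta(T,\mathbf f,t)=\sum_{S\subseteq\{0,\dots,\ell\}}\delta^{|S|}\,\widehat{W_S}(q)\,a_S(t),\qquad t\in\Z.
\end{equation}
This is a polynomial in $\delta$ of degree at most $\ell+1$. By Lemma~\ref{coefficients}, its coefficient of $\delta^{k+1}$ is $a^{[k]}(t)$.

\subsection{The perturbation}
For a finite partition $\mathcal P$ of $X$, let $\mathcal P(x)$ be the atom containing $x$. We identify $\mathcal P$-measurable functions with functions on the set of atoms.

\begin{proposition}\label{perturb}
Let $T\in\Aut(\mu)$, let $\mathcal P$ be a finite partition, and let $f_0,\dots,f_\ell$ be $\mathcal P$-measurable and bounded by $1$. Let $t\in\Z$ and $0\leq\delta\leq1/(4q)$. There are $T_M\in\Aut(\mu)$ such that:
\begin{itemize}
\item[(i)] as $M\to\infty$, the finite-dimensional distributions of $(\mathcal P(T_M^nx))_n$ converge to those of $(\mathcal P(T^nx))_n$;
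\item[(ii)] $\displaystyle\limsup_{M\to\infty}\bigl|\omega_{k,M}\bigl(a_{T_M,\mathbf f}(t+\cdot)\bigr)-\Theta_\delta(T_M,\mathbf f,t)\bigr|\leq64\ell^3\varepsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The random polynomial.} The maps $V\to\T$ all of whose $k$-fold differences vanish form a compact, translation-invariant subgroup of $\T^V$. Let $R_0$ be a Haar-random element of it, and put
\[R(y)=Q_k(y)/q+R_0(y)\pmod1.\]
For each $y'\in V$ the polynomial $Q_k(\cdot+y')-Q_k$ has degree less than $k$. So the law of $R$ is invariant under translations of $V$.

Fix $y\in V\setminus\{0\}$. Every polynomial map $\Z\to\T$ of degree less than $k$ is the reduction of a real polynomial. Composing that polynomial with a linear functional on $\R^M$ which equals $1$ at $y$, we see that it is the restriction to $\Z y$ of an element of the group above. A continuous surjective homomorphism of compact groups preserves Haar measure. Therefore
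\begin{equation}\label{line}
(R(iy))_{i\in\Z}\ \text{ has the law of }\ \bigl(u_0+u_1i+\dots+u_{k-1}i^{k-1}+i^kQ_k(y)/q\bigr)_{i\in\Z},
\end{equation}
where $u$ is uniform in $\T^k$.

\emph{The random field.} Given $R$, \emph{mark} the points $y\in V$ independently, each with probability $\delta h(R(y))$. Independently of this, let $x_*$ and $(x_y)_{y\in V}$ be independent points with law $\mu$. Define
\[
Y_{(n,y)}=\begin{cases}\mathcal P(T^nx_*)&\text{if $y$ is marked},\\ \mathcal P(T^nx_y)&\text{otherwise}.\end{cases}
\]
This is a stationary field on $\Z\times V$, and $(Y_{(n,0)})_n$ has the law of $(\mathcal P(T^nx))_n$.

Let $y\neq0$ and expand $\prod_{i=0}^\ell f_i(Y_{(it,iy)})$ using $f_i=m_i+f_i^\circ$. Condition on the marks and consider the term indexed by $S$. If $iy$ is unmarked for some $i\in S$, then the $i$-th factor has mean zero and is independent of the others. If all these points are marked, then the term has expectation $a_S(t)$. By \eqref{line}, the latter happens with probability $\delta^{|S|}W_S(Q_k(y)/q)$. Hence
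\begin{equation}\label{field}
\E\prod_{i=0}^\ell f_i(Y_{(it,iy)})=\sum_S\delta^{|S|}\,W_S(Q_k(y)/q)\,a_S(t),
\end{equation}
where $a_S$ is computed for $T$.

\emph{The transformation.} Let $Z$ be the process given by Lemma~\ref{transfer}. The product of its shift with the identity on $[0,1]$ acts on a non-atomic standard probability space. The partition according to $Z_0$ has the same distribution as $\mathcal P$. So some isomorphism of this space with $(X,\mu)$ carries that partition to $\mathcal P$. We obtain $T_M\in\Aut(\mu)$ such that $(\mathcal P(T_M^nx))_n$ has the law of $Z$. Lemma~\ref{transfer} with all $y_i=0$ gives (i).

Next apply Lemma~\ref{transfer} with $v_i=(it,iy)$ for $1\leq i\leq\ell$. It shows that $a_{T_M,\mathbf f}(t+N(y))$ differs from \eqref{field} by at most $4\ell^2(|t|/M+16\varepsilon|y|/\sqrt M)$. The measure $\nu_M^{*k}$ is carried by $\{N\geq1\}$, so it gives no mass to $y=0$. Also $\int|y|\,d\nu_M^{*k}\leq\ell\sqrt M$. Thus $\omega_{k,M}(a_{T_M,\mathbf f}(t+\cdot))$ is within $4\ell^2|t|/M+64\ell^3\varepsilon$ of the finite sum
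\[
\sum_S\delta^{|S|}a_S(t)\sum_{c\in\Z}\widehat{W_S}(c)\int e\bigl((c/q-1)Q_k(y)\bigr)\,d\nu_M^{*k}(y).
\]
For $c=q$ the integral is $1$. For $c\neq q$ it tends to zero, by Proposition~\ref{measures}(ii) with $\Psi=1$ and $P(u)=(c/q-1)(u_1+\dots+u_k)^k$. So the sum tends to $\Theta_\delta(T,\mathbf f,t)$. By (i), $\Theta_\delta(T_M,\mathbf f,t)$ has the same limit. This proves (ii).
\end{proof}

\subsection{The category argument}\label{sec:baire}
We now let $\varepsilon$ vary and write $\omega^\varepsilon_{k,M}$. Fix a countable set $\mathcal F$ of simple functions bounded by $1$ that is $L^2$-dense in the unit ball of $L^\infty(\mu)$. Consider the countably many choices of
\[
2\leq k\leq\ell,\quad\mathbf f\in\mathcal F^{\ell+1},\quad t\in\Z,\quad\varepsilon\in(0,1)\cap\mathbb Q,\quad\delta\in[0,\tfrac1{4q}]\cap\mathbb Q,\quad M_0\geq2.
\]
For each choice let
\[
\mathcal O=\bigcup_{M\geq M_0}\Bigl\{T\in\Aut(\mu):\bigl|\omega^\varepsilon_{k,M}\bigl(a_{T,\mathbf f}(t+\cdot)\bigr)-\Theta_\delta(T,\mathbf f,t)\bigr|<65\ell^3\varepsilon\Bigr\}.
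\]
The set $\mathcal O$ is open, since for each $M$ the expression involves finitely many correlations, each continuous in $T$.

It is also dense. A neighborhood base at $T$ is given by the sets
\[\{T':|\mu(A\cap T'^{-1}A')-\mu(A\cap T^{-1}A')|<\eta\text{ for all }A,A'\in\mathcal P\},\]
with $\eta>0$ and $\mathcal P$ a finite partition. We may restrict to partitions for which the $f_i$ are measurable. For large $M$, the map $T_M$ of Proposition~\ref{perturb} lies both in this neighborhood and in $\mathcal O$.

Let $\mathcal G$ be the intersection of all the sets $\mathcal O$. It is a dense $G_\delta$ set by Baire's theorem.

Take $T\in\mathcal G$ and $\mathbf f\in\mathcal F^{\ell+1}$, and write $a=a_{T,\mathbf f}$. Let $\phi\in\A_{k-1}$, and let $t,\varepsilon,\delta$ be as above. For infinitely many $M$,
\[
|\Theta_\delta(T,\mathbf f,t)|\leq\|a-\phi\|_\infty+\bigl|\omega^\varepsilon_{k,M}(\phi(t+\cdot))\bigr|+65\ell^3\varepsilon.
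\]
The middle term tends to zero by Proposition~\ref{annihilate}. The left side does not depend on $\varepsilon$, so we may let $\varepsilon\to0$. Taking the infimum over $\phi$ and using continuity in $\delta$, we get
\[
\sup_{0\leq\delta\leq1/(4q)}|\Theta_\delta(T,\mathbf f,t)|\leq\dist(a,\A_{k-1}).
\]
The coefficients of a polynomial of degree at most $\ell+1$ are bounded by a constant $C'_\ell$ times its supremum on $[0,1/(4q)]$. Applying this to the coefficient of $\delta^{k+1}$ in \eqref{theta}, for every $t$, gives
\begin{equation}\label{final}
\|a^{[k]}\|_\infty\leq C'_\ell\dist(a,\A_{k-1}).
\end{equation}

If functions bounded by $1$ converge in $L^2$, then the associated sequences $a$ and $a^{[k]}$ converge uniformly. So \eqref{final} holds for all $f_i$ bounded by $1$, and by homogeneity for all $f_i\in L^\infty(\mu)$.

For $r<k\leq\ell$ we have $\A_r\subseteq\A_{k-1}$, so $\dist(a,\A_{k-1})\leq\dist(a,\A_r)$. Summing \eqref{final} over these $k$ gives the second inequality of Theorem~\ref{main}, with $C_\ell=\ell C'_\ell$. The first inequality holds because $m_0\cdots m_\ell+a^{[1]}+\dots+a^{[r]}\in\A_r$. \qed

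\section{Proof of Theorem~\ref{positive}}
Host's theorem \cite{Host} states that every pairwise independent joining of finitely many weakly mixing systems with singular spectrum is the product joining.

We may assume that $\XX$ is non-trivial. Let $\sigma$ be a probability measure of maximal spectral type on the space $L^2_0(\mu)$ of mean-zero functions. It has no atoms, by weak mixing. Write $\widehat\sigma(n)=\int e(nu)\,d\sigma(u)$ and
\[
\Delta(n)=\frac1{3\ell}\sum_{i=1}^\ell\sum_{c\in\Z}2^{-|c|}\,|\widehat\sigma(in+c)|^2.
\]
Put $b=a-m_0\cdots m_\ell$. Fix $\eta>0$ and let $E=\{n:|b(n)|>\eta\}$. Since $\|b-b\mathbf 1_E\|_\infty\leq\eta$, it suffices to write $b\mathbf 1_E$ as an integral combination of the required kind.

We first claim that $\Delta\geq\delta$ on $E$ for some $\delta>0$. Otherwise $\Delta(n_j)\to0$ for some $n_j\in E$. Trigonometric polynomials are dense in $L^1(\sigma)$, so $T^{in_j}\to0$ weakly on $L^2_0(\mu)$ for $1\leq i\leq\ell$. Every limit point of the joinings $(\mathrm{id},T^{n_j},\dots,T^{\ell n_j})_*\mu$ is then pairwise independent. By Host's theorem it is the product joining. Hence $b(n_j)\to0$, a contradiction.

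Now choose, independently, $u$ and $u'$ with law $\sigma$, a uniform $i\in[\ell]$, and $c\in\Z$ with probability $2^{-|c|}/3$. Set $\alpha=i(u-u')$ and $\beta=c(u-u')$. The law of $\alpha$ has no atoms, and
\[\Delta(n)=\E\cos2\pi(\beta+n\alpha).\]
Let $(\alpha_j,\beta_j)_{j\geq1}$ be independent copies of $(\alpha,\beta)$, and write $\boldsymbol\alpha=(\alpha_j)$ and $\boldsymbol\beta=(\beta_j)$. Almost surely the $\alpha_j$ are $\Z$-independent in $\T$, so the rotation by $\boldsymbol\alpha$ on $\T^\N$ is ergodic.

Choose $J_0$ with $\sum_{J\geq J_0}e^{-J\delta^2/8}\leq\frac12$, and let
\[
\mathcal N=\Bigl\{z\in\T^\N:\frac1J\sum_{j=1}^J\cos2\pi z_j\geq\frac\delta2\text{ for all }J\geq J_0\Bigr\}.
\]
This set is closed, and it is Haar-null by the law of large numbers. On the other hand, for $n\in E$, Hoeffding's inequality gives
\[p(n)\coloneqq\mathbb P(\boldsymbol\beta+n\boldsymbol\alpha\in\mathcal N)\geq\tfrac12.\]

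When the rotation by $\boldsymbol\alpha$ is ergodic, define
\[
\psi_{\boldsymbol\alpha,\boldsymbol\beta}(n)=\begin{cases}b(n)/p(n)&\text{if $n\in E$ and }\boldsymbol\beta+n\boldsymbol\alpha\in\mathcal N,\\0&\text{otherwise}.\end{cases}
\]
For the remaining null set of parameters let $\psi_{\boldsymbol\alpha,\boldsymbol\beta}=0$. This family is measurable and bounded by $2\|b\|_\infty$, and $\E\,\psi_{\boldsymbol\alpha,\boldsymbol\beta}(n)=b(n)\mathbf 1_E(n)$.

Finally, in the ergodic case the points $\boldsymbol\beta+n\boldsymbol\alpha$ are distinct. So we may define $F(\boldsymbol\beta+n\boldsymbol\alpha)=\psi_{\boldsymbol\alpha,\boldsymbol\beta}(n)$, and $F=0$ off this orbit. The function $F$ is bounded and vanishes outside $\mathcal N$, as required. \qed

\end{document}
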